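\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title[A short proof of the stability of spiky patterns]{A Short Proof of the Nonlinear Stability of Spiky Patterns for a Three-Dimensional Chemotaxis--Consumption Model}
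\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chang, Xu and Xu proved that the planar spiky steady states of a chemotaxis--consumption system with motility $w^p$ are nonlinearly stable in $\mathbb{R}_+\times\mathbb{T}^2$, for every cell mass and every sensitivity parameter $\alpha\ge2$. We give a short, self-contained proof of their theorem, with the same hypotheses, norm and conclusions. It also applies when $1<\alpha<2$.

The time integral of the cell flux serves as a vector antiderivative of the density perturbation, so the linear coupling cancels on all transversal modes at once. One linear estimate and one product estimate then give the global solution by the contraction principle. No weighted elliptic problem, commutator estimate or continuation argument is needed.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega=\mathbb{R}_+\times\mathbb{T}^2$, with points $x=(x_1,x')$. This paper concerns the system
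\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
u_t &= \nabla\cdot\left(w^p\nabla u-(\alpha-1)puw^p\nabla\log w\right),\\
w_t &= D\Delta w-wu,
\end{aligned}
\right.
\qquad (u,w)|_{t=0}=(u_0,w_0),
\end{equation}
for a cell density $u\ge0$ and a chemical concentration $w>0$, under the conditions
\begin{equation}\label{eq:boundary}
\left\{
\begin{aligned}
&u_{x_1}-(\alpha-1)pu(\log w)_{x_1}=0,\quad w=b &&\text{at }x_1=0,\\
&(u,w)\to(0,0) &&\text{as }x_1\to\infty.
\end{aligned}
\right.
\end{equation}
The parameters satisfy $p,D,b>0$ and $\alpha>1$. For each mass $\lambda>0$ there is an explicit steady state $(U,W)(x_1)$ with a spike at the boundary and algebraic decay at infinity.

For background on consumption models we refer to the survey~\cite{LW}. Carrillo, Li and Wang~\cite{CLW} proved the stability of boundary spikes on the half-line for constant motility, using the Hopf--Cole transformation, antiderivatives and weighted energies. Signal-dependent motilities on the half-line were treated by Song and Li and, for the power law in \eqref{eq:model}, by Song, Li and Zhang; for these two papers we rely on the account in~\cite[Section~1]{CXX}. In bounded domains, Carrillo, Li, Wang and Yang~\cite{CLWY} obtained radial stability for constant motility, and Cheng, Lai and Song~\cite{CLS} obtained nonradial stability for a related model with large $D$.

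The stability of $(U,W)$ in $\Omega$, for all $\lambda>0$ and $\alpha\ge2$, is due to Chang, Xu and Xu~\cite[Theorem~2.1]{CXX}, and theirs is the only earlier proof known to us. They estimate the transversal average by antiderivatives and the other modes by a degenerate weighted Neumann problem. They then run successive nonlinear energy estimates for the perturbation, its first tangential derivatives, its time derivative and its second tangential derivatives, and conclude by local existence and continuation. Our purpose is to replace this chain by one linear estimate and one product estimate.

\subsection{Main difficulties and proof strategy}
Put $\phi=u-U$, $h=-\log(w/W)$ and $\chi=(\alpha-1)p$.

\medskip
\noindent\emph{1. The linear coupling.}
The coupling between $\phi$ and $h$ is not small and has to be cancelled. We write $\phi=\nabla\cdot A$ at time zero and let $-A_t$ be the cell flux. The relation $\phi=\nabla\cdot A$ persists, and the coupling contributes $\chi\int(A\cdot\nabla h+h\nabla\cdot A)\dd x=0$ to the energy identity. Since $A$ is not required to be a gradient, there is no elliptic problem to solve along the evolution and no reason to separate the modes.

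\medskip
\noindent\emph{2. The boundary conditions.}
In the unknowns $(A,h)$ the boundary conditions are linear: $A_1=h=0$. The two nonlinear conditions for $(\phi,\nabla h)$ are their time derivatives. The weighted estimate of $\nabla h$ is also elementary, because $h/\sqrt U$ solves a Dirichlet heat equation whose source is already controlled.

\medskip
\noindent\emph{3. Higher derivatives and nonlinear terms.}
The linearized problem commutes with $\partial_t$ and $\Delta_{x'}$, so its energy estimate is needed only at the lowest order. The quantity $\|v\|_{H^2(\mathbb{T}^2)}+\|v_t\|_{L^2(\mathbb{T}^2)}$ is an algebra norm. Hence the nonlinear terms, together with all the required derivatives, are estimated by H\"older's inequality in $(t,x_1)$. A contraction on the whole time half-line then gives existence and the uniform bound together.

\medskip
Several ingredients are borrowed. The cancellation in item~1 is that of the one-dimensional antiderivative method~\cite{CLW}. A vector antiderivative paired with a logarithmic potential was used by Chae, Choi, Kang and Lee~\cite{CCKL} for Keller--Segel traveling waves in a thin strip. From~\cite{CXX} we take the weights, the scalar equation for $h$, the symmetric form of the flux, and the plan of differentiating only in $(t,x')$ and reading normal derivatives from the equations. No estimate from these papers is used. Combining linear estimates with a contraction is a standard scheme for quasilinear parabolic problems. What we add is the splitting \eqref{eq:L}--\eqref{eq:R} and the norms in which this scheme closes globally in time.

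\medskip
Section~\ref{sec:prelim} states the theorem and Section~\ref{sec:reform} introduces the unknowns $(A,h)$. The two estimates are proved in Section~\ref{sec:apriori} and the theorem in Section~\ref{sec:proof}. Appendix~\ref{app} contains three elementary interpolation inequalities.

\medskip
\noindent\textbf{Notation.} We take $\mathbb{T}^2=\mathbb{R}^2/\mathbb{Z}^2$, denote the average over $\mathbb{T}^2$ by $P_0$, and set $\Lambda=(1-\Delta_{x'})^{1/2}$ and $e_1=(1,0,0)$. The $L^2$ norm is $\|\cdot\|$, and integrals without a domain are over $\Omega$. Constants $c,C>0$ depend only on $(p,\alpha,D,b,\lambda)$, except in the uniqueness proof.

\section{Preliminaries and main theorem}\label{sec:prelim}
\subsection{The spiky steady state}
Let $\theta=\lambda\chi^2/(2D(\chi+2))$ and $r=1+\theta x_1$. The steady state of mass $\lambda$ is
\begin{equation}\label{eq:profile}
U=\lambda\theta r^{-2},\qquad W=br^{-2/\chi},\qquad V:=-\frac{W'}{W}=\frac{2\theta}{\chi r}.
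\end{equation}
Thus $rV$ and $-V'/U$ are positive constants, and
\begin{equation}\label{eq:identities}
U'=-\chi VU,\qquad D(V^2-V')=U.
\end{equation}

\subsection{Perturbation variables}
We set
\[
\phi=u-U,\qquad h=-\log\frac wW,\qquad \psi=\nabla h,\qquad
(\Phi,\Psi)(x_1)=-\int_{x_1}^\infty(P_0\phi,P_0\psi_1)\dd s.
\]
The zero-mass conditions are
\begin{equation}\label{eq:mass}
\Phi(0)=\Psi(0)=0,
\end{equation}
and the compatibility conditions at $x_1=0$ are
\begin{equation}\label{eq:compat}
\begin{gathered}
w=b,\qquad \psi_2=\psi_3=0,\\
\phi_{x_1}+\chi\big(V\phi+(U+\phi)\psi_1\big)=0,\qquad
D\psi_{1x_1}=2DV\psi_1+D\psi_1^2-\phi.
\end{gathered}
\end{equation}

\subsection{Weighted spaces}
For a weight $\omega(x_1)$, the spaces $L^2_\omega$ and $H^k_\omega$ carry the norms $\|v\|_\omega=\|\sqrt\omega\,v\|$ and $\|v\|_{k,\omega}=(\sum_{|\gamma|\le k}\|\partial^\gamma v\|_\omega^2)^{1/2}$. As in~\cite{CXX}, let
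\[
\omega_1=\frac1{W^pU},\qquad \omega_2=\frac1U,\qquad \omega_3=\frac{W^p}U.
\]
Then $\omega_2$ is a constant multiple of $r^2$, and
\begin{equation}\label{eq:weights}
1+\omega_3\le C\omega_2\le C\omega_1,\qquad \omega_2^2=\omega_1\omega_3,\qquad W^{2p}\omega_1=\omega_3,\qquad \omega_1'=\alpha pV\omega_1.
\end{equation}
The size of a perturbation is measured by
\begin{equation}\label{eq:N}
\begin{aligned}
\cN^2={}&\|\Phi\|_{1,\omega_1}^2+\|\Psi\|^2+\|\Psi_{x_1}\|_{1,\omega_2}^2+\sum_{|\beta|\le2}\|\partial_{x'}^\beta\phi\|_{\omega_1}^2\\
&+\|\nabla\phi\|_{\omega_2}^2+\|\nabla^2\phi\|_{\omega_3}^2+\|\psi\|_{\omega_2}^2+\|\nabla\psi\|_{1,\omega_2}^2,
\end{aligned}
\end{equation}
and $N(t)=\sup_{0\le\tau\le t}\cN(\tau)$. The class $X(0,T)$ consists of the perturbations that are continuous on $[0,T]$ in the norm $\cN$ and satisfy \eqref{eq:mass}--\eqref{eq:compat} at each time. Equations are understood in distributions and boundary values as traces.

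\subsection{Main theorem}
\begin{Thm}\label{thm:main}
Let $p,D,b,\lambda>0$ and $\alpha>1$. There are $\varepsilon_0,C>0$ with the following property. Suppose that $u_0\ge0$, $w_0>0$, and that the initial perturbation satisfies \eqref{eq:mass}, \eqref{eq:compat} and $N(0)\le\varepsilon_0$. Then \eqref{eq:model}--\eqref{eq:boundary} has a unique global solution whose perturbation lies in $X(0,T)$ for every $T>0$. It satisfies $u\ge0$, $w>0$,
\begin{equation}\label{eq:bound}
\sup_{t\ge0}N(t)\le CN(0),
\end{equation}
and
\begin{equation}\label{eq:decay}
\lim_{t\to\infty}\left(\|u(t)-U\|_{L^\infty}+\left\|\frac{w(t)}W-1\right\|_{L^\infty}+\|\nabla\log w(t)+Ve_1\|_{L^\infty}\right)=0.
\end{equation}
\end{Thm}

\begin{Rem}
For $\alpha\ge2$ this is \cite[Theorem~2.1]{CXX}. The definition of $X(0,T)$ given there also lists continuity in unweighted $H^2$ spaces and square integrability on $(0,T)$ of some terms of $\cN$. Both follow from continuity in $\cN$, since $\omega_3\ge c$ when $\alpha\ge2$. Our proof does not use this lower bound.
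\end{Rem}

\section{Reformulation of the original problem}\label{sec:reform}
\subsection{The transformed system}
By \eqref{eq:identities}, system \eqref{eq:model} is equivalent to
\begin{equation}\label{eq:pert}
\phi_t=\nabla\cdot(w^pF),\qquad h_t=K,
\end{equation}
where $w=We^{-h}$ and
\[
F=\nabla\phi+\chi V\phi e_1+\chi(U+\phi)\psi,\qquad K=D\Delta h-2DVh_{x_1}-D|\psi|^2+\phi.
\]
If $h$ vanishes at $x_1=0$, so do its tangential derivatives. Hence \eqref{eq:compat} says exactly that $h=F_1=K=0$ at $x_1=0$.

We look for $\phi$ in the form $\nabla\cdot A$, where $y=(A,h)$ solves
\begin{equation}\label{eq:y}
y_t=\cF(y):=(w^pF,K),\qquad A_1=h=0\ \text{ at }x_1=0.
\end{equation}
For a triple $R=(f,G,g)$, define an expression that is linear in $(y,R)$ by
\begin{equation}\label{eq:L}
\cL(y,R)=\Big(\frac{\xi}{\omega_1},\ D\Delta h-2DVh_{x_1}+\phi+g\Big),\qquad
\xi=\nabla\Big(\frac{\phi+f}U+\chi h\Big)+G.
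\end{equation}
Since $F=U\nabla(\phi/U)+\chi(U+\phi)\psi$ and $p+\chi=\alpha p$, the product rule gives
\[
\omega_1w^pF=\nabla\Big(\frac{e^{-ph}\phi}U\Big)+e^{-ph}\Big(\chi+\alpha p\frac\phi U\Big)\psi.
\]
Therefore $\cF(y)=\cL(y,\cR(y))$, where $\cR(y)$ is the triple
\begin{equation}\label{eq:R}
f=(e^{-ph}-1)\phi,\qquad G=\Big(\chi(e^{-ph}-1)+\alpha pe^{-ph}\frac\phi U\Big)\psi,\qquad g=-D|\psi|^2.
\end{equation}

\subsection{The energy space}
Let $E$ be the Hilbert space of pairs $y=(A,h)$ such that $A\in L^2_{\omega_1}(\Omega;\mathbb{R}^3)$, $h\in H^1_0(\Omega)$, $\psi=\nabla h\in L^2_{\omega_2}$, and, for some $\phi\in L^2_{\omega_1}$,
\begin{equation}\label{eq:div}
\int A\cdot\nabla\zeta\dd x=-\int\phi\zeta\dd x\qquad\text{for all }\zeta\in C_c^\infty(\overline\Omega).
\end{equation}
This is the weak form of $\nabla\cdot A=\phi$, $A_1|_{x_1=0}=0$. As $A,\phi\in L^2_{1/U}$, it extends by cutoff and mollification to all $\zeta\in H^1_U$. The norm and the dissipation are
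\[
\|y\|_E^2=\|A\|_{\omega_1}^2+\|\phi\|_{\omega_1}^2+\|h\|^2+\|\psi\|_{\omega_2}^2,\qquad
[y]^2=\|\phi\|_{1,\omega_2}^2+\|\psi\|^2+\|\nabla\psi\|_{\omega_2}^2.
\]
We also use the norm $M(y)=\|\Lambda^2y\|_E+[\Lambda y]$. By \eqref{eq:A1},
\begin{equation}\label{eq:sup}
\|(\phi,h,\psi)\|_{L^\infty}^2\le C\|\Lambda^2y\|_E\,[\Lambda y]\le CM(y)^2.
\end{equation}
The next two lemmas translate between $M$ and $\cN$ at a fixed time.

\begin{Lem}\label{lem:data}
Let a perturbation satisfy $\cN<\infty$, \eqref{eq:mass} and $h|_{x_1=0}=0$. Put
\[
A=\big(\Phi,\ \nabla_{x'}\Delta_{x'}^{-1}(\phi-P_0\phi)\big).
\]
Then $y=(A,h)\in E$, $\nabla\cdot A=\phi$, and $M(y)\le C\cN$.
\end{Lem}
\begin{proof}
We have $\nabla\cdot A=\phi$ and $A_1|_{x_1=0}=\Phi(0)=0$, which gives \eqref{eq:div}. Also $P_0h=\Psi$, since both vanish at $0$ and have the same derivative. Fourier series in $x'$ now yield
\[
\|\Lambda^2A\|_{\omega_1}\le\|\Phi\|_{\omega_1}+C\|\Lambda^2\phi\|_{\omega_1},\qquad
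\|\Lambda^2h\|\le\|\Psi\|+C\|\Lambda^2\psi\|.
\]
The term $\|\Lambda\phi_{x_1}\|_{\omega_2}$ is bounded by \eqref{eq:A2}. The other terms of $M(y)$ are bounded directly by \eqref{eq:weights} and \eqref{eq:N}.
\end{proof}

\begin{Lem}\label{lem:recover}
Let $y\in E$ and $M=M(y)<\infty$.
\begin{enumerate}
\item[(i)] The conditions \eqref{eq:mass} hold, and $\cN\le C(M+\|\phi_{x_1x_1}\|_{\omega_3}+\|\psi_{x_1x_1}\|_{\omega_2})$.
\item[(ii)] We have
\begin{equation}\label{eq:Q}
\nabla\cdot(w^pF)=w^p(\phi_{x_1x_1}+Q_1),\qquad \nabla K=D\psi_{x_1x_1}+Q_2,
\end{equation}
where $y\mapsto(F,K,Q_1,Q_2)$ is continuous from the norm $M$ to $L^2_{\omega_2}$, and $\|(F,K,Q_1,Q_2)\|_{\omega_2}\le CM(1+M)^2$.
\item[(iii)] If $\cN<\infty$, then $\cF(y)\in E$ if and only if \eqref{eq:compat} holds. In that case $\|\cF(y)\|_E\le C(M+\cN)$, provided $M\le1$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Taking $\zeta=\zeta(x_1)$ in \eqref{eq:div} shows that $P_0A_1\in H^1_0(\mathbb{R}_+)$, with derivative $P_0\phi$. Likewise $P_0h\in H^1_0(\mathbb{R}_+)$, with derivative $P_0\psi_1$. Both derivatives are integrable because $L^2_{\omega_2}\subset L^1$. Hence $\Phi=P_0A_1$ and $\Psi=P_0h$, and \eqref{eq:mass} follows. By \eqref{eq:weights}, $M$ then controls every term of \eqref{eq:N} except the two second normal derivatives.

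(ii) By \eqref{eq:sup}, $w^{\pm p}$ are locally Lipschitz. The product rule therefore gives \eqref{eq:Q} in $H^{-1}_{\rm loc}$, with
\begin{align*}
Q_1&=\Delta_{x'}\phi+\chi\nabla\cdot\big(V\phi e_1+(U+\phi)\psi\big)-p(Ve_1+\psi)\cdot F,\\
Q_2&=D\Delta_{x'}\psi+\nabla\big(\phi-2DV\psi_1-D|\psi|^2\big).
\end{align*}
Each term of $F,K,Q_1,Q_2$ is a product of a bounded coefficient, at most two components of $(\phi,\psi)$, and one component of $(\phi,\psi)$, $\nabla(\phi,\psi)$ or $\Delta_{x'}(\phi,\psi)$. The last factor is bounded by $CM$ in $L^2_{\omega_2}$, and the middle ones by $CM$ in $L^\infty$. These multilinear bounds give the estimate and the continuity.

(iii) Since $h$ is bounded and $W^{2p}\omega_1=\omega_3\le C\omega_2$, part (ii) shows that the four norms in $\|\cF(y)\|_E$ are finite, and at most $C(M+\cN)$ if $M\le1$. Moreover, $w^pF$ and $K$ are $H^1$ on bounded subsets of $\Omega$. Thus $\cF(y)\in E$ exactly when the traces of $F_1$ and $K$ vanish.
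\end{proof}

\section{A priori estimates}\label{sec:apriori}
For $R=(f,G,g)$ put $[R]^2=\|f\|_{1,\omega_2}^2+\|G\|_U^2+\|g\|_{\omega_2}^2$. Let $Z\subset C([0,\infty);E)$ and $Y$ be the Banach spaces with norms
\[
\|y\|_Z=\sup_{t\ge0}\|y\|_E+\Big(\int_0^\infty[y]^2\dd t\Big)^{1/2},\qquad
\|R\|_Y=\Big(\int_0^\infty[R]^2\dd t\Big)^{1/2}+\int_0^\infty\|G\|_U\dd t.
\]

\subsection{The linear problem}
Consider
\begin{equation}\label{eq:linear}
y_t=\cL(y,R),\qquad y(0)=y_0.
\end{equation}
The norm of $\cL(y,R)$ in $L^2_{\omega_1}\times L^2$ is at most $C([y]+[R])$. By a solution we mean a function $y\in C([0,\infty);E)$ with $[y]\in L^2_{\rm loc}[0,\infty)$ that satisfies \eqref{eq:linear} in this space after integration in time.

We use the following theorem of J.-L.~Lions; see \cite[Theorem~10.9]{Brezis} and \cite[Chapter~III, Lemma~1.2]{Temam}. Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a triple of separable Hilbert spaces with dense continuous inclusions. Let $a$ be a bounded bilinear form on $\mathcal V$ with $a(v,v)\ge c\|v\|_{\mathcal V}^2-C\|v\|_{\mathcal H}^2$. For $v_0\in\mathcal H$ and $\ell\in L^2(0,T;\mathcal V^*)$, the problem $v_t+a(v,\cdot)=\ell$, $v(0)=v_0$ has a unique solution in $C([0,T];\mathcal H)\cap L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V^*)$. Every function in this class satisfies $\ddt\|v\|_{\mathcal H}^2=2(v_t,v)_{\mathcal V^*,\mathcal V}$.

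\begin{Prop}\label{prop:linear}
For $y_0\in E$ and $R\in Y$, problem \eqref{eq:linear} has a unique solution $y=S(y_0,R)$, and
\[
\|y\|_Z\le CI,\qquad I:=\|y_0\|_E+\|R\|_Y.
\]
\end{Prop}
\begin{proof}
\emph{Step 1: construction.} Let $\mathcal H=L^2_{\omega_1}\times L^2$ and $\mathcal V=(L^2_{\omega_1}\cap H^1_{\omega_2})\times H^1_0$. With $\xi$ as in \eqref{eq:L}, we first find $(\phi,h)$ such that, for all $(\varphi,\eta)\in\mathcal V$,
\begin{align}
\ddt\int\omega_1\phi\varphi\dd x&=-\int\xi\cdot(\nabla\varphi+\alpha pV\varphi e_1)\dd x,\label{eq:weak1}\\
\ddt\int h\eta\dd x&=-D\int\nabla h\cdot\nabla\eta\dd x+\int(\phi+g-2DVh_{x_1})\eta\dd x.\label{eq:weak2}
\end{align}
We have $\|\xi-U^{-1}\nabla\phi\|_U\le C(\|\phi\|_{\omega_2}+\|\nabla h\|+[R])$. So the right-hand sides consist of a bounded bilinear form on $\mathcal V$ and a source in $L^2(0,\infty;\mathcal V^*)$, and Young's inequality gives
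\begin{equation}\label{eq:garding}
\int\xi\cdot(\nabla\phi+\alpha pV\phi e_1)\dd x\ge\tfrac12\|\nabla\phi\|_{\omega_2}^2-C\big(\|\phi\|_{\omega_2}^2+\|\nabla h\|^2+[R]^2\big).
\end{equation}
Multiply \eqref{eq:weak2}, and the scalar product on the second factor of $\mathcal H$, by a large constant. The diffusion in \eqref{eq:weak2} then absorbs the term $C\|\nabla h\|^2$ in \eqref{eq:garding}, and Lions' theorem gives a solution with data $(\phi_0,h_0)$ on every $[0,T]$. Define
\[
A(t)=A_0+\int_0^t\frac{\xi}{\omega_1}\dd\tau,
\]
which belongs to $H^1(0,T;L^2_{\omega_1})$. Taking $\varphi=\zeta/\omega_1$ in \eqref{eq:weak1} and using \eqref{eq:weights}, we get $\ddt\int\phi\zeta\dd x=-\int A_t\cdot\nabla\zeta\dd x$. Hence \eqref{eq:div} holds at every time.

\emph{Step 2: the cancellation.} Apply \eqref{eq:div} with $\zeta=(\phi+f)/U+\chi h\in H^1_U$, and test \eqref{eq:weak2} with $h$. This gives
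\begin{align*}
\frac12\ddt\|A\|_{\omega_1}^2=\int A\cdot\xi\dd x&=-\|\phi\|_{\omega_2}^2-\chi\int\phi h\dd x+\int\Big(A\cdot G-\frac{f\phi}U\Big)\dd x,\\
\frac12\ddt\|h\|^2&=-D\|\nabla h\|^2+D\int V'h^2\dd x+\int\phi h\dd x+\int gh\dd x.
\end{align*}
When $\chi$ times the second identity is added to the first, the terms $\int\phi h\dd x$ cancel. Since $-V'\ge cU$ and $|\int gh\dd x|\le\|g\|_{\omega_2}\|h\|_U$, we obtain
\begin{equation}\label{eq:basic}
\ddt\big(\|A\|_{\omega_1}^2+\chi\|h\|^2\big)+\|\phi\|_{\omega_2}^2+2\chi D\|\nabla h\|^2\le C[R]^2+C\|A\|_{\omega_1}\|G\|_U.
\end{equation}
Integrate over $[0,T]$, absorb $\sup_{[0,T]}\|A\|_{\omega_1}$ by Young's inequality, and let $T\to\infty$:
\begin{equation}\label{eq:low}
\sup_{t\ge0}\big(\|A\|_{\omega_1}^2+\|h\|^2\big)+\int_0^\infty\big(\|\phi\|_{\omega_2}^2+\|\nabla h\|^2\big)\dd t\le CI^2.
\end{equation}
The derivation of \eqref{eq:basic} applies to any solution of \eqref{eq:linear}, so it also proves uniqueness.

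\emph{Step 3: the density.} Testing \eqref{eq:weak1} with $\phi$ and using \eqref{eq:garding} and \eqref{eq:low}, we find
\[
\sup_{t\ge0}\|\phi\|_{\omega_1}^2+\int_0^\infty\|\nabla\phi\|_{\omega_2}^2\dd t\le CI^2.
\]

\emph{Step 4: the chemical.} The function $\rho=rh$ vanishes at $x_1=0$ and solves
\[
\rho_t-D\Delta\rho=\sigma:=r(\phi+g)-2D(\theta+rV)h_{x_1}.
\]
Since $rV$ is constant, \eqref{eq:low} gives $\int_0^\infty\|\sigma\|^2\dd t\le CI^2$. Also $\|\nabla\rho(0)\|\le CI$. The odd extension of $\rho$ in $x_1$ is a tempered solution of the heat equation on $\mathbb{R}\times\mathbb{T}^2$ with the oddly extended source, so it is given by Duhamel's formula. Plancherel's theorem then yields $\nabla\rho\in C([0,\infty);L^2)$ and the usual estimate
\[
\|\nabla\rho(t)\|^2+D\int_0^t\|\nabla^2\rho\|^2\dd\tau\le\|\nabla\rho(0)\|^2+\frac1D\int_0^t\|\sigma\|^2\dd\tau\le CI^2.
\]
Finally, $r\nabla h=\nabla\rho-\theta he_1$ and $r|\nabla^2h|\le|\nabla^2\rho|+2\theta|\nabla h|$. With \eqref{eq:low}, this shows that $\psi\in C([0,\infty);L^2_{\omega_2})$ and bounds the remaining terms of $\|y\|_Z$.
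\end{proof}

\subsection{Tangential and time derivatives}
Let $\cZ$ and $\cY$ be the Banach spaces with norms
\[
\|y\|_{\cZ}=\|\Lambda^2y\|_Z+\|y_t\|_Z,\qquad \|R\|_{\cY}=\|\Lambda^2R\|_Y+\|R_t\|_Y.
\]
Elements of $\cY$ are continuous in time for the norm $[\,\cdot\,]$. By Lemma~\ref{lem:interp}, elements of $\cZ$ are continuous in time for the norm $M$, and
\begin{equation}\label{eq:trace}
\sup_{t\ge0}M(y(t))\le2\|y\|_{\cZ},\qquad \lim_{t\to\infty}[\Lambda y(t)]=0.
\end{equation}

\begin{Cor}\label{cor:linear}
Let $M(y_0)<\infty$ and $R\in\cY$, and suppose that $y_1:=\cL(y_0,R(0))\in E$. Then
\[
\|S(y_0,R)\|_{\cZ}\le C\big(M(y_0)+\|y_1\|_E+\|R\|_{\cY}\big).
\]
\end{Cor}
\begin{proof}
Let $y=S(y_0,R)$. The operator $\Lambda^{-2}$ is bounded on $E$, $Z$ and $Y$ and commutes with $\cL$. By uniqueness, $y=\Lambda^{-2}S(\Lambda^2y_0,\Lambda^2R)$. Next let $z=S(y_1,R_t)$ and $\tilde y(t)=y_0+\int_0^tz\dd\tau$. Then
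\[
\tilde y_t=z=y_1+\int_0^t\cL(z,R_t)\dd\tau=\cL(\tilde y,R).
\]
Uniqueness gives $\tilde y=y$, that is, $y_t=S(y_1,R_t)$. Now apply Proposition~\ref{prop:linear} to $\Lambda^2y$ and to $y_t$.
\end{proof}

\subsection{The nonlinear terms}
\begin{Prop}\label{prop:nonlinear}
If $\|y\|_{\cZ},\|\tilde y\|_{\cZ}\le\delta\le1$, then
\[
\|\cR(y)\|_{\cY}\le C\delta^2,\qquad \|\cR(y)-\cR(\tilde y)\|_{\cY}\le C\delta\|y-\tilde y\|_{\cZ}.
\]
\end{Prop}
\begin{proof}
For a function $v(x,t)$, define the function of $(t,x_1)$
\[
\br v=\|v\|_{H^2(\mathbb{T}^2)}+\|v_t\|_{L^2(\mathbb{T}^2)},
\]
and let $\br v_{q,s}$ be its norm in $L^q_t(L^s_{x_1})$. The space $H^2(\mathbb{T}^2)$ is an algebra embedded in $L^\infty$, so the product rule gives
\begin{equation}\label{eq:algebra}
\br{v\tilde v}\le C\br v\br{\tilde v}.
\end{equation}
(All functions below are locally absolutely continuous in $t$ for almost every $x$, so the product and chain rules apply.) In this notation,
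\[
\|R\|_{\cY}\le C\br{(rf,\,r\nabla f,\,G/r,\,rg)}_{2,2}+C\br{G/r}_{1,2}.
\]
On the other hand,
\begin{equation}\label{eq:factors}
\br{r\psi}_{\infty,2}+\br{(r\phi,\,r\nabla\phi,\,\psi)}_{2,2}+\br h_{\infty,\infty}+\br{(r\phi,\,\psi,\,h/r)}_{2,\infty}\le C\|y\|_{\cZ}.
\end{equation}
Indeed, the first two terms are part of the norm. The bounds for $h$, $r\phi$ and $\psi$ in $L^\infty_{x_1}$ follow from the embedding $H^1(\mathbb{R}_+)\subset L^\infty$ for Hilbert-valued functions. The bound for $h/r$ follows from $h|_{x_1=0}=0$, which gives $\br h\le\sqrt{x_1}\,\|\br\psi\|_{L^2(\mathbb{R}_+)}$.

Write $e^{-ph}-1=h\mu(h)$ with $\mu$ entire. Then \eqref{eq:R} becomes
\begin{align*}
rf&=\mu(h)\,h\,(r\phi),& r\nabla f&=\mu(h)\,h\,(r\nabla\phi)-pe^{-ph}(r\phi)\psi,\\
rg&=-D\,\psi\cdot(r\psi),& G/r&=\chi\mu(h)\,(h/r)\psi+\frac{\alpha p}{\lambda\theta}e^{-ph}(r\phi)\psi.
\end{align*}
Each term is an entire function $\Gamma(h)$ times two factors that are linear in $y$. By \eqref{eq:algebra}, \eqref{eq:factors} and the power series of $\Gamma$,
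\[
\br{\Gamma(h)}_{\infty,\infty}\le C,\qquad \br{\Gamma(h)-\Gamma(\tilde h)}_{\infty,\infty}\le C\|y-\tilde y\|_{\cZ}.
\]
For the other two factors, \eqref{eq:algebra} and H\"older's inequality give
\begin{align*}
\br{hv}_{2,2}&\le C\br h_{\infty,\infty}\br v_{2,2}, && v=r\phi,\ r\nabla\phi,\\
\br{v\psi}_{2,2}\le\br{v\,r\psi}_{2,2}&\le C\br v_{2,\infty}\br{r\psi}_{\infty,2}, && v=r\phi,\ h/r,\ \psi,\\
\br{v\psi}_{1,2}&\le C\br v_{2,\infty}\br\psi_{2,2}, && v=r\phi,\ h/r.
\end{align*}
By \eqref{eq:factors}, each right-hand side is at most $C\delta^2$. This proves the first estimate. The second follows from the same inequalities on replacing $y$ by $\tilde y$ in one factor at a time.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{Global existence}
Let $y_0\in E$ be obtained from the initial data by Lemma~\ref{lem:data}. For small $\varepsilon_0$, that lemma and Lemma~\ref{lem:recover}(iii) give $\cF(y_0)\in E$ and
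\[
M(y_0)+\|\cF(y_0)\|_E\le CN(0).
\]
For $2M(y_0)\le\delta\le1$, consider the closed set
\[
\mathcal B=\{y\in\cZ:\ y(0)=y_0,\ \|y\|_{\cZ}\le\delta\}.
\]
It contains $y^*=e^{-t\Lambda^2}y_0$, because $y^*_t=-\Lambda^2y^*$, $\|\Lambda^2y^*\|_E\le\|\Lambda^2y_0\|_E$, and $\int_0^\infty[\Lambda^2y^*]^2\dd t=\frac12[\Lambda y_0]^2$.

Define $\mathcal Ty=S(y_0,\cR(y))$ on $\mathcal B$. For every $y\in\mathcal B$ the initial value of $\cR(y)$ is $\cR(y_0)$, and $\cL(y_0,\cR(y_0))=\cF(y_0)$. So Corollary~\ref{cor:linear} applies to $\mathcal Ty$ with $y_1=\cF(y_0)$, and to $\mathcal Ty-\mathcal T\tilde y=S(0,\cR(y)-\cR(\tilde y))$ with $y_1=0$. Together with Proposition~\ref{prop:nonlinear}, it gives
\[
\|\mathcal Ty\|_{\cZ}\le C_0\big(N(0)+\delta^2\big),\qquad \|\mathcal Ty-\mathcal T\tilde y\|_{\cZ}\le C_0\delta\|y-\tilde y\|_{\cZ}.
\]
We may assume that $C_0\ge1$ and $M(y_0)\le C_0N(0)$. Take $\delta=2C_0N(0)$, and $\varepsilon_0$ so small that $C_0\delta\le\frac12$. Then $\mathcal T$ is a contraction of $\mathcal B$. Let $y$ be its fixed point.

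We have $y_t=\cF(y)$ for almost every $t$. By Lemma~\ref{lem:recover}(ii) both sides are continuous in $L^2_{\omega_1}\times L^2$, so this holds for every $t$. Taking the divergence of the first component gives \eqref{eq:pert}. Hence $(u,w)=(U+\phi,We^{-h})$ solves \eqref{eq:model}, and $w>0$.

\subsection{The uniform bound and asymptotic decay}
By \eqref{eq:trace}, $M(y(t))\le2\delta\le1$. By \eqref{eq:Q},
\[
\phi_{x_1x_1}=e^{ph}W^{-p}\phi_t-Q_1,\qquad D\psi_{x_1x_1}=\psi_t-Q_2.
\]
Here $\|W^{-p}\phi_t\|_{\omega_3}=\|\phi_t\|_{\omega_1}$, $y_t\in Z$, and $h$ is continuous in $L^\infty$ by \eqref{eq:sup}. The right-hand sides are therefore continuous in $t$ and bounded by $C\delta$, in $L^2_{\omega_3}$ and $L^2_{\omega_2}$ respectively. Lemma~\ref{lem:recover}(i), applied to $y(t)$ and to $y(t)-y(s)$, gives \eqref{eq:mass}, the bound \eqref{eq:bound}, and continuity in $\cN$.

Since $\cF(y(t))=y_t(t)\in E$, Lemma~\ref{lem:recover}(iii) gives \eqref{eq:compat} at each time. Thus the perturbation lies in $X(0,T)$ for all $T$, and the conditions at $x_1=0$ in \eqref{eq:boundary} hold. The far-field condition holds because $h$ is bounded and $\phi\to0$ as $x_1\to\infty$, by Lemma~\ref{lem:interp}.

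Finally, \eqref{eq:sup} and \eqref{eq:trace} yield
\[
\|(\phi,h,\psi)(t)\|_{L^\infty}^2\le C\delta\,[\Lambda y(t)]\to0\qquad(t\to\infty).
\]
As $w/W=e^{-h}$ and $\nabla\log w+Ve_1=-\psi$, this proves \eqref{eq:decay}.

\subsection{Nonnegativity and uniqueness}
Note that $F=\nabla u+\chi u(Ve_1+\psi)$, and that $w^p$ and $Ve_1+\psi$ are bounded. Testing the density equation with $u_-=\max(-u,0)\in H^1$ gives
\[
\frac12\ddt\|u_-\|^2=-\int w^p\big(|\nabla u_-|^2+\chi u_-(Ve_1+\psi)\cdot\nabla u_-\big)\dd x\le C\|u_-\|^2.
\]
Hence $u\ge0$.

Let $(\tilde u,\tilde w)$ be any solution with the same data and with perturbation in $X(0,T)$, not necessarily small. Constants may now depend on this solution. By Lemma~\ref{lem:data} and \eqref{eq:sup}, $(\tilde\phi,\tilde h,\tilde\psi)$ is bounded on $\Omega\times[0,T]$. By \eqref{eq:pert} and Lemma~\ref{lem:recover}(ii), $\tilde\phi_t,\tilde h_t\in L^\infty(0,T;L^2)$. Set $\bar\phi=\phi-\tilde\phi$ and $\bar h=h-\tilde h$. Then
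\[
w^pF-\tilde w^p\tilde F=\tilde w^p(\nabla\bar\phi+B),\qquad |B|\le C\big(|\bar\phi|+|\nabla\bar h|+|\bar h||F|\big).
\]
Since $|F|\le C(|\nabla\phi|+|\phi|+|\psi|)$, the trace theorem and $H^{1/2}(\mathbb{T}^2)\subset L^4(\mathbb{T}^2)$ give
\[
\|\bar hF\|\le\|\bar h\|_{L^\infty_{x_1}L^4_{x'}}\|F\|_{L^2_{x_1}L^4_{x'}}\le C\|\bar h\|_{H^1}[\Lambda y]\le C\|\bar h\|_{H^1}.
\]
Test the differences of the equations \eqref{eq:pert} with $\bar\phi$ and $\bar h$. The boundary terms vanish by \eqref{eq:compat}, and we obtain
\begin{gather*}
\ddt\|\bar\phi\|^2\le\frac12\int\tilde w^p|B|^2\dd x\le C\big(\|\bar\phi\|^2+\|\bar h\|^2+\|\nabla\bar h\|^2\big),\\
\ddt\|\bar h\|^2+D\|\nabla\bar h\|^2\le C\big(\|\bar\phi\|^2+\|\bar h\|^2\big).
\end{gather*}
Adding a large multiple of the second inequality to the first and applying Gronwall's lemma gives $\bar\phi=\bar h=0$. Theorem~\ref{thm:main} is proved.\qed

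\appendix
\section{Weighted inequalities}\label{app}
\begin{Lem}\label{lem:interp}
Whenever the norms on the right are finite,
\begin{align}
\|v\|_{L^\infty}^2&\le C\|\Lambda^2v\|\,\|\Lambda v_{x_1}\|,\label{eq:A1}\\
\|\Lambda v_{x_1}\|_{\omega_2}^2&\le C\|\Lambda^2v\|_{\omega_1}\big(\|v\|_{\omega_3}+\|v_{x_1x_1}\|_{\omega_3}\big).\label{eq:A2}
\end{align}
In the case of \eqref{eq:A1}, $v\to0$ uniformly as $x_1\to\infty$. Every $y\in\cZ$ is continuous in time for the norm $M$, and
\begin{equation}\label{eq:A3}
[\Lambda y(t)]^2\le2\int_t^\infty[\Lambda^2y]\,[y_t]\dd\tau.
\end{equation}
\end{Lem}
\begin{proof}
A subscript $k\in2\pi\mathbb{Z}^2$ denotes a Fourier mode in $x'$, and $\Lambda_k=(1+|k|^2)^{1/2}$. Since $\sum_k\Lambda_k^{-3}<\infty$,
\[
|v(x)|^2\le C\sum_k\Lambda_k^3|v_k(x_1)|^2\le 2C\sum_k\int_{x_1}^\infty\Lambda_k^2|v_k|\,\Lambda_k|v_k'|\dd s.
\]
The Cauchy--Schwarz inequality gives \eqref{eq:A1} and the limit at infinity.

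In the same way, $[y_k(t)]^2\le2\int_t^\infty[y_k][\partial_ty_k]\dd\tau$. Multiplying by $\Lambda_k^2$ and summing gives \eqref{eq:A3}. Each mode is $H^1$, hence continuous, in time for $[\,\cdot\,]$. Applying \eqref{eq:A3} to the tails shows that the Fourier series of $\Lambda y$ converges for $[\,\cdot\,]$ uniformly in $t$. As $\Lambda^2y\in C([0,\infty);E)$, continuity for $M$ follows.

For \eqref{eq:A2}, use on each interval $J=(n,n+1)$ the standard inequality \cite[Theorem~5.2]{AF}
\[
\|v_k'\|_{L^2(J)}^2\le C\|v_k\|_{L^2(J)}\big(\|v_k\|_{L^2(J)}+\|v_k''\|_{L^2(J)}\big).
\]
On $J$ each $\omega_j$ is comparable to $\omega_j(n)$, uniformly in $n\ge0$. Multiply by $\Lambda_k^2\omega_2(n)=\Lambda_k^2\sqrt{\omega_1(n)\omega_3(n)}$, sum over $n$ and $k$, and apply the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
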